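\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,natbib,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tl}{\underline\theta}
\newcommand{\tu}{\overline\theta}
\newcommand{\bl}{\underline\beta}
\newcommand{\bu}{\overline\beta}
\allowdisplaybreaks

\begin{document}

\title{Baseline Regulation with Binding\\ Consumer Participation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regulator with redistributive preferences specifies options that a privately informed screening monopolist must offer. \citet{mak} shows that it is optimal to require only basic options, assuming slack consumer participation, log-concave costs, and decreasing welfare weights. I prove that such baseline regulation is optimal with no assumption on participation, for every cost density of bounded variation that is locally bounded away from zero, and for a wider class of weights. When revenue is concave in price, the analysis covers all weights, and one inequality identifies exactly those for which baseline regulation is always optimal. The proof reduces the regulator's problem, for an arbitrary cost distribution, to a concave program and a shutdown cutoff. Two other conclusions do not survive binding participation: basic quality can rise with cost, and strong redistributive concerns can call for infinitely many basic options.
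\end{abstract}

\section{Introduction}

A regulator who cannot subsidize a firm must pay the firm's information rents out of consumers' pockets. This limits what regulation can do. If costs are uncertain enough, the rents owed to an efficient firm exceed what can be raised without driving away the consumers with the lowest willingness to pay (WTP). These are often the consumers whom the regulator most wants to help.

I study this problem in the model of \citet{mak}. A monopolist with privately known costs screens consumers by quality. A regulatory contract lists options that the firm must sell, and the firm may add others. His main theorem shows that \emph{baseline regulation} is optimal: only basic options are required, and the premium range is left to the firm. The theorem assumes that the solution of a relaxed problem leaves every consumer strictly positive utility. It also assumes a log-concave cost density and welfare weights that decrease with WTP.

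My main result removes the first assumption and weakens the other two. Baseline regulation is optimal whether or not participation binds. The cost density needs only to have bounded variation and to be locally bounded away from zero. Decreasing weights are replaced by two weaker conditions. The first holds for all weights when revenue is concave in price. Given the first, the second is necessary and sufficient for baseline regulation to be optimal in every environment.

Binding participation calls for a different proof. In the original theorem, the qualities in any two contracts are ordered, and this order deters a firm from misreporting and then redesigning its menu. But if two ordered menus both leave the lowest consumer zero utility, then one is better for every consumer, and the firm could offer it under either contract. Screening then requires quality schedules that cross. I give an example, solved in closed form, in which the lowest quality \emph{rises} with cost. In the same example redistributive concerns are strong, yet no finite set of required options is optimal.

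I show that only one kind of deviation matters: overstating cost and then raising quality to the monopoly level wherever it falls short. Given the shutdown cutoff, the constraints against these deviations define a concave program. Its solution is optimal regulation for every cost distribution, including those with atoms and gaps.

Section~\ref{sec:discussion} turns to weights that rise with WTP, which \citet{mak} leaves open when costs are private, and then to the assumptions that remain.

\paragraph{Related literature.}
The model combines \citet{mussa} and \citet{baron}. From \citet{mak} I take the model, the observation that monopoly quality bounds regulated quality from below, and the method of verifying the firm's response to a contract. That method uses multipliers of the kind studied by \citet{jullien}.

Consumer participation acts here as a ban on subsidies. \citet{amador} and \citet{wei} study single-product regulation without transfers and without subsidies, respectively, and \citet{armstrong} study a multiproduct firm without transfers. Here the firm designs a nonlinear menu after choosing its contract. I borrow the term \emph{topping up} from \citet{kang}, in whose model it is consumers who top up.

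Keeping all incentive constraints in one direction, and recovering the others from monotonicity of the principal's payoff, goes back to \citet{moore} and \citet{matthews}. \citet{yang} proves a sufficiency theorem of this kind by starting from finitely many types. I follow this strategy. The new steps are a comparison of contracts that does without single crossing, and a maximum principle for the multipliers. The comparison counts sign changes, in the spirit of \citet{karlin}.

\section{Set-up}

\paragraph{Market environment.}
A consumer of type $\theta$ who buys quality $q\ge0$ at price $p\in\mathbb R$ gets $\theta v(q)-p$, and gets zero if she buys nothing. Types have distribution $F$ on $\Theta=[\tl,\tu]\subset(0,\infty)$, with a positive, continuously differentiable, log-concave density $f$. The function $v$ is continuous and unbounded, with $v(0)=0$, $v'>0>v''$, $v'(0+)=\infty$, and $v'(\infty)=0$.

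Quality $q$ costs the firm $\beta q$. Its private type $\beta$ has an arbitrary distribution $G$ on $[\bl,\bu]\subset(0,\infty)$. A \emph{cost type} is a point in the support of $G$.

\paragraph{Redistributive preferences.}
Consumers receive welfare weights $\omega(\theta)\ge0$, normalized to have mean one. They need not be monotone. Profit receives weight $\omega_F\in[0,1)$. Write
\[
 \alpha=1-\omega_F,\qquad W(\theta)=\int_\theta^{\tu}\omega\,dF,\qquad
 \phi=\theta-\frac{1-F}{f},\qquad \psi=\phi+\frac Wf .
\]
Thus $\phi$ is the virtual value and $\psi$ its redistributive counterpart. By log-concavity, $(1-F)/f$ is nonincreasing and $F/f$ is nondecreasing. Hence $\phi'\ge1$, and $\phi+\lambda/f$ is strictly increasing for each $\lambda\in[0,1]$.

\paragraph{Regulation.}
The regulator offers contracts, each a set of required quality--price options. The firm picks one or shuts down, and shutdown gives everyone zero. An operating firm adds whatever options it likes, and consumers then choose. A regulation is optimal if it has an equilibrium that maximizes expected weighted surplus over all regulations and equilibria.

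\subsection{Preliminary analysis}

\paragraph{Consumers' problem.}
I identify a \emph{menu} with the utility $u:\Theta\to\mathbb R_+$ that it gives consumers. This function is nondecreasing, convex, and Lipschitz, and its slope is $x=u'=v(q)$. Consumer participation is the requirement $u(\tl)\ge0$.

Let $c=v^{-1}$. Let $X=(c')^{-1}$, with $X(m)=0$ for $m\le0$. Weighted consumer surplus, total quality, and profit at cost $s$ are
\[
 C(u)=u(\tl)+\int Wx\,d\theta,\quad Q(u)=\int c(x)\,dF,\quad
 \pi(u,s)=\int[\phi x-sc(x)]\,dF-u(\tl).
\]
Monopoly quality $q^m$ corresponds to the slope $x^m_s=X(\phi/s)$, and efficient quality $q^e$ to $X(\theta/s)$.

\paragraph{Firm's problem.}
Under a contract, the firm can offer any menu that gives each consumer at least what she could get from the required options. In particular, if it can offer $u$, it can offer the \emph{topped-up} menu $u\vee s$, which has the same value at $\tl$ and slope $\max\{x,x^m_s\}$. Put $T(u,s)=\pi(u\vee s,s)$. This is the highest profit among menus with bottom utility $u(\tl)$ and slope at least $x$. The envelope theorem gives, for $s\le\beta$,
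\begin{equation}\label{eq:R}
 T(u,s)-T(u,\beta)=R(x;s,\beta):=\int_s^\beta\!\!\int c(\max\{x,x^m_r\})\,dF\,dr .
\end{equation}

\paragraph{Regulator's problem.}
An \emph{assignment} measurably gives each cost type either shutdown, with $\Pi(\beta)=0$, or a menu $u_\beta$ with $\Pi(\beta)=\pi(u_\beta,\beta)\ge0$. Every equilibrium outcome is feasible in the problem
\begin{equation}\tag{P}\label{eq:P}
\begin{aligned}
 \max\quad&\int_{\{\beta\text{ operates}\}}[C(u_\beta)+\omega_F\Pi(\beta)]\,dG(\beta)\\
 \text{subject to}\quad&\Pi(s)\ge T(u_\beta,s)\quad\text{for all types $s\le\beta$ with $\beta$ operating.}
\end{aligned}
\end{equation}
By \eqref{eq:R}, every type below an operating type earns a positive profit, so operation follows a cutoff rule. In the variables $(x_\beta,\Pi(\beta))$, type $\beta$ contributes $\int[\psi x_\beta-\beta c(x_\beta)]\,dF-\alpha\Pi(\beta)$ to the objective. The constraints are that $x_\beta$ is nondecreasing and
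\[
 x_\beta\ge x^m_\beta,\qquad 0\le\Pi(\beta)\le\int[\phi x_\beta-\beta c(x_\beta)]\,dF,\qquad
 \Pi(s)-\Pi(\beta)\ge R(x_\beta;s,\beta).
\]
Given the operating types, \eqref{eq:P} is therefore a concave program. Since $c$ is strictly convex, its optimal qualities are unique almost everywhere.

The constraints also give $\Pi(s)-\Pi(\beta)\ge(\beta-s)Q(u_\beta)$. When the types form an interval and $b$ is the operating cutoff, it follows that
\begin{equation}\label{eq:env}
 \Pi(\beta)\ge\int_\beta^bQ(u_r)\,dr\qquad(\beta<b).
\end{equation}

\section{Optimal regulation}

Let $\Psi(\theta)$ be the largest average of $\psi$ over an interval ending at $\theta$:
\[
 \Psi(\theta)=\max_{\tl\le t\le\theta}\frac{\int_t^\theta\psi\,dF}{F(\theta)-F(t)},
\]
where the ratio means $\psi(\theta)$ at $t=\theta$. This function is continuous, and $\Psi(\tu)\ge\psi(\tu)=\tu$. I use three conditions.
\begin{itemize}
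\item[(M)] The ratio $\psi/\phi$ is nonincreasing on $\{\phi>0\}$.
\item[(T)] No upper-tail average of $\psi$ exceeds $\tu$; that is, $\Psi(\tu)=\tu$.
\item[(D)] $G$ has a density $g$ of bounded variation that is bounded away from zero on compact subsets of $(\bl,\bu)$.
\end{itemize}

All three hold in \citet{mak}. Decreasing weights make $W/f$ nonincreasing and give $\psi\le\theta$, which yields (M) and (T). Positive log-concave densities satisfy (D).

The conditions allow much more. We have $\psi/\phi=1+W/(f\phi)$ and $f\phi=-[\theta(1-F)]'$. So (M) holds for \emph{all} weights if revenue $\theta(1-F(\theta))$ is concave. If $F$ is uniform, (T) holds whenever no weight exceeds twice the mean. Condition (D) allows any number of modes.

\begin{definition}[Baseline regulation]
A regulation is a \emph{baseline regulation} if, for almost every operating type $\beta$, there is $\hat\theta(\beta)<\tu$ such that its contract requires only the options bought by consumers $\theta\le\hat\theta(\beta)$, and the firm supplies monopoly qualities to all other consumers.
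\end{definition}

\begin{theorem}[Baseline regulation without slack participation]\label{thm}
Suppose (M) holds. For every cost distribution, some solution of \eqref{eq:P} is the equilibrium outcome of a regulation, which is therefore optimal. It can be chosen with the following properties.
\begin{enumerate}
\item Types below a cutoff $\beta^*$ operate, and types above it shut down. Weighted consumer surplus is nonincreasing in cost.
\item Each operating type has a cutoff $\theta^*(\beta)$. Above it, $q=q^m$. Below it, $q>q^m$ unless both are zero. If $\psi\le\theta$ on $\Theta$, as under decreasing weights, then $q\le q^e$.
\item If (T) and (D) also hold, it is a baseline regulation, with $\theta^*(\beta)\le\hat\theta(\beta)<\tu$ for every $\beta\in(\bl,\beta^*)$.
\end{enumerate}
\end{theorem}

Problem \eqref{eq:P} ignores two kinds of deviation. First, a firm that overstates its cost might redesign the menu by more than topping it up. Under (M), topping up turns out to be its best response. Second, a firm might understate its cost. But contracts meant for lower costs are better for consumers. If a firm wanted such a contract, the regulator would be glad to let it have one, and the original assignment could not have been optimal.

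The work lies in showing that consumers do fare better under lower costs. The constraints in \eqref{eq:P} link distant types, and qualities need not be ordered. The proof shows that, with finitely many types, each type is nonetheless indifferent to the next contract.

Part 3 rests on a comparison at the top of the menu. Under (T), the gain from raising quality above the monopoly level vanishes as $\theta$ approaches $\tu$. Under (D), the marginal cost in information rents stays bounded away from zero, whichever constraints bind.

The theorem allows $\hat\theta(\beta)$ to exceed $\theta^*(\beta)$. The options in between are ones that type $\beta$ would offer anyway. Requiring them prevents a higher-cost firm from taking the contract and withdrawing them.

\paragraph{Effect of binding participation.}
The theorem of \citet{mak} has two further conclusions. Basic qualities decrease with cost. And one required option suffices under \emph{strong} redistributive concerns, meaning that $\omega$ vanishes above some interior $\theta_w$ and $F(t)^{-1}\int_{\tl}^t\psi\,dF$ is nonincreasing for $t\le\theta_w$. Both conclusions can fail once participation binds.

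\begin{proposition}[Binding participation]\label{prop:binding}
Let $F$ be uniform on $[1,2]$, $G$ uniform on $[3,44\sqrt6]$, $v(q)=\sqrt{2q}$, $\omega=2\cdot\mathbf 1\{\theta\le3/2\}$, and $\omega_F=0$. Under every optimal regulation, almost all types operate, and for almost every $\beta<2\sqrt6$:
\begin{enumerate}[(i)]
\item the lowest consumer gets zero utility and quality $(\beta^2-8)/(128\beta^2)$, which is strictly increasing in $\beta$;
\item the contract requires infinitely many options.
\end{enumerate}
\end{proposition}

Here $\psi=1$ on $[1,3/2]$, so concerns are strong. The example meets every assumption of the original theorem except slack participation. The regulator cannot reward an efficient firm by letting it raise all prices, since the lowest consumers would leave. It instead allows a steeper basic menu, which lets the firm discriminate more finely.

\section{Discussion}\label{sec:discussion}

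\subsection{Weights that rise with WTP}

With known costs and weight concentrated on high types, \citet{mak} finds that the regulator requires a premium option. Theorem~\ref{thm} makes it possible to treat private costs.

Suppose $g$ is positive and log-concave, and let $\widetilde\beta=\beta+\alpha G/g$. His relaxed problem is to choose a cutoff $b$ and nondecreasing slopes $x_\beta\ge x_\beta^m$ to maximize
\begin{equation}\label{eq:relaxed}
 \int_{\bl}^b\!\int[\psi x_\beta-\widetilde\beta c(x_\beta)]\,dF\,dG(\beta).
\end{equation}
Let $x^*_\beta$ maximize the inner integral. Say that \emph{participation is slack} if, for an optimal $b$, these slopes and the profits given by equality in \eqref{eq:env} imply $u_\beta(\tl)\ge0$ for all $\beta<b$.

\begin{proposition}[Baseline or premium regulation]\label{prop:premium}
Suppose (M) holds.
\begin{enumerate}[(i)]
\item Let $g$ be positive and log-concave, and let participation be slack. Every optimal regulation induces $x^*_\beta$ for almost every operating type. If $\widetilde\beta/\beta>\Psi(\tu)/\tu$, a top interval of consumers receives monopoly qualities. If $\widetilde\beta/\beta<\Psi(\tu)/\tu$, a top interval is pooled at the quality $(v')^{-1}(\widetilde\beta/\Psi(\tu))$, which exceeds $q^e(\tu,\beta)$.
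\item If (T) fails, there are a function $v$ and a uniform cost distribution for which no baseline regulation is optimal.
\end{enumerate}
\end{proposition}

Under (M), condition (T) is thus necessary and sufficient for baseline regulation to be optimal for all $v$ and all $G$ satisfying (D). When (T) fails, part (i) shows that premium quality is pushed above the monopoly level where information rents are cheap. This includes the lowest-cost firms, for which $\widetilde\beta/\beta$ is close to one.

\subsection{The remaining assumptions}

Part 3 of the theorem needs some condition such as (D). The proof shows that with finitely many cost types and positive weights, $\theta^*(\beta)=\tu$. Condition (M) cannot simply be deleted either.

\begin{remark}\label{rem}
There are nondecreasing weights, a log-concave $f$, and a uniform $G$ for which no solution of \eqref{eq:P} is an equilibrium outcome.
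\end{remark}

In that example the firm gains from discounts aimed at an interior group of consumers. I have not determined whether (T) and (D) alone make baseline regulation optimal.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm}}

\begin{proof}
I first describe a class of menus to which topping up is a best response. I then solve \eqref{eq:P} with finitely many types, pass to the limit, and implement the result. A comparison of contracts is deferred to Lemma~\ref{lem}.

\paragraph{Regular menus.}
For a menu $u$ and a cost $\beta$, let $m=c'(x)$ and $y=f(\beta m-\phi)$. Call $u$ \emph{regular at} $\beta$ if
\begin{itemize}
\item $m$ is continuous,
\item $y$ is nonincreasing with values in $[0,1]$, and
\item $m/\phi$ is nonincreasing on $\{\phi>0\}$.
\end{itemize}
Let $\theta^*$ be the first zero of $y$, or $\tu$ if there is none. Then $x=x^m_\beta$ above $\theta^*$, and $x>x^m_\beta$ below it unless both vanish.

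For any constant $k$,
\begin{equation}\label{eq:pool}
 f(k-\phi)\text{ is decreasing on any interval where it lies in }[0,1].
\end{equation}
Indeed, if it equals $\lambda$ at $\theta$ and is at least $\lambda$ at $\theta'>\theta$, then $k\ge\phi(\theta')+\lambda/f(\theta')>\phi(\theta)+\lambda/f(\theta)=k$. Write $J=f\phi$, and note that $-J\le1-F$. Taking $k=0$ shows that $J$ is increasing on $\{\phi\le0\}$.

Let $u$ be regular at $\beta$. I claim that
\begin{equation}\label{eq:best}
 \pi(\tilde u,s)\le T(u,s)\quad\text{for all $s\le\beta$ and all menus $\tilde u\ge u$ on $[\tl,\theta^*]$.}
\end{equation}
Put $y_s=f(sm-\phi)_+$, which equals $f[sc'(\max\{x,x^m_s\})-\phi]$. On $\{\phi\le0\}$ we have $y_s=(s/\beta)y-(1-s/\beta)J$, which is nonincreasing. On $\{\phi>0\}$ we have
\[
 y_s=y\,\frac{(sm/\phi-1)_+}{\beta m/\phi-1},
\]
with $0/0=0$. The fraction is nondecreasing in $m/\phi$, so $y_s$ is again nonincreasing. Also $0\le y_s\le y\le1$.

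Let $\Lambda$ be the probability measure equal to $-dy_s$ plus atoms $1-y_s(\tl)$ at $\tl$ and $y_s(\tu)$ at $\tu$. With $w=\tilde u-u\vee s$, concavity and integration by parts give
\[
 \pi(\tilde u,s)-T(u,s)\le-w(\tl)-\int y_sw'\,d\theta=-\int w\,d\Lambda .
\]
The set $\{y_s>0\}$ is a lower interval within $[\tl,\theta^*]$, and $u\vee s=u$ on it. Its closure and the point $\tl$ carry $\Lambda$. So $w\ge0$ on the support of $\Lambda$, which proves \eqref{eq:best}.

\paragraph{Finitely many cost types.}
Until the limiting step, suppose there are finitely many types, with masses $g_j>0$, and that $W>0$ on $[\tl,\tu)$. Fix the operating types $\beta_1<\dots<\beta_n$, and let $S_j(x)=\int[\phi x-\beta_jc(x)]\,dF$. Consider maximizing
\[
 \sum_jg_j\Big[\int Wx_j\,d\theta+S_j(x_j)-\alpha\Pi_j\Big]
\]
over real $\Pi_j$ and bounded nondecreasing $x_j\ge0$, subject to
\[
 S_j(x_j)\ge\Pi_j,\qquad \Pi_i-\Pi_j\ge R(x_j;\beta_i,\beta_j)\quad(i<j),\qquad\Pi_n\ge0 .
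\]
Truncating $x_j$ from below at $x^m_{\beta_j}$ and from above at $X((\phi+1/f)/\beta_j)$ preserves the constraints and raises the objective. So a solution exists by Helly's selection theorem, and it solves \eqref{eq:P} for these operating types. Choosing the best $n$ solves \eqref{eq:P}. Let $u_j$ be the resulting menus.

All the inequalities are strict at $x_j=x^m_{\beta_j}$, $\Pi_j=S_j(x_j)-j\varepsilon$, for small $\varepsilon>0$. For a concave program with a strictly feasible point, there are nonnegative multipliers, satisfying complementary slackness, for which the solution maximizes the Lagrangian \citep[Section 8.3]{luenberger}. Write the multipliers of the first two families as $g_j(\mu_j-1)$ and $g_j\gamma_{ij}$. Stationarity in $\Pi_i$ gives
\begin{equation}\label{eq:flow}
 \sum_{k>i}g_k\gamma_{ik}=g_i\Big(\mu_i-\omega_F+\sum_{l<i}\gamma_{li}\Big)>0\qquad(i<n).
\end{equation}
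For $i=n$, the right side is the multiplier on $\Pi_n\ge0$, so $\Pi_n=0$. Define
\[
 a_j(s)=\mu_j(\beta_j-s)+\sum_{i<j}\gamma_{ij}\big[(\beta_j-s)_+-(\beta_i-s)_+\big],\qquad s\in\mathbb R.
\]
This function is piecewise affine, has slope at most $-1$, and vanishes at $\beta_j$. The slope $x_j$ is the unique maximizer, among bounded nondecreasing $x\ge0$, of
\begin{equation}\label{eq:L}
 L_j(x)=\int_\Theta\int_0^{x(\theta)}D_j(\theta,c'(z))\,dz\,d\theta,\qquad
 D_j(\theta,m)=W-fm\,a_j(\phi/m).
\end{equation}
Multiplying out shows that $D_j$ extends continuously to $m=0$ and decreases strictly to $-\infty$ in $m$.

\paragraph{The optimal menus are regular.}
Drop the index $j$. Let $\hat x$ be the pointwise maximizer in \eqref{eq:L}. It is continuous. It is at least $x^m_\beta$, since $D(\theta,\phi/\beta)=W$ where $\phi>0$. The function $\hat y=f(\beta c'(\hat x)-\phi)$ equals $Y(W,J)$, defined as the smallest $y\ge\max\{0,-J\}$ with
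\[
 \mu y+\sum_i\gamma_i\min\{y,\,(1-\beta_i/\beta)(y+J)\}\ge W .
\]
The function $Y$ is nondecreasing in $W$, nonincreasing in $J$, homogeneous of degree one, and at most $\max\{W,-J\}$.

By (M), $\hat y/J=Y(W/J,1)$ is nonincreasing on $\{\phi>0\}$. Equivalently, so is $c'(\hat x)/\phi$. Next take $\theta<\theta'$. If $J(\theta')\ge J(\theta)$, then $\hat y(\theta')\le\hat y(\theta)$ by monotonicity of $Y$. Otherwise both values of $J$ are positive, and the same inequality follows from $\hat y=J\cdot(\hat y/J)$. Finally, $0\le\hat y\le1$, and $\hat y\le1-F$ if $\psi\le\theta$. These inequalities place $\hat x$ between nondecreasing functions, so by truncation $x$ obeys the same bounds. Thus $0\le y\le1$, and $q\le q^e$ if $\psi\le\theta$.

It remains to account for ironing \citep[compare][]{toikka}. Suppose $x(\theta_0-)<\hat x(\theta_0)$ at an interior point. Choose $z$ and $\delta$ with $x(\theta_0-)<z<\hat x$ on $[\theta_0-\delta,\theta_0+\delta]$. On this interval, replacing $x$ by $\max\{x,\min\{z,x(\theta_0+\delta)\}\}$ preserves monotonicity and moves $x$ toward $\hat x$. By optimality it changes nothing almost everywhere, which forces $x$ to be constant near $\theta_0$. A symmetric argument applies if $x(\theta_0+)>\hat x(\theta_0)$.

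So $x$ is continuous, once defined at the endpoints by its limits, and is locally constant wherever $x\ne\hat x$. On intervals of constancy, $y$ decreases by \eqref{eq:pool}, and $m/\phi$ decreases where $\phi>0$. A continuous function that is nonincreasing on a closed set and on each complementary interval is nonincreasing. Hence $u_j$ is regular at $\beta_j$.

\paragraph{Quality near the top.}
Let $\sigma_j=\phi/c'(x_j)$ where $x_j>0$, and $\sigma_j=-\infty$ elsewhere. Where positive, $\sigma_j(\theta)$ is the cost at which a monopolist would choose $x_j(\theta)$. We have $\sigma_j\le\beta_j$. Also, $\sigma_j$ is nondecreasing: by regularity where $\phi>0$, and by monotonicity of $\phi$ and $x_j$ elsewhere. I need two more facts:
\begin{align}
 x_j(\theta)&>x^m_{\beta_j}(\theta)&&\text{if $\phi(\theta)>0$ and $\tl<\theta<\tu$,}\label{eq:strict}\\
 0\le a_j(\sigma_j(\theta))&\le\bu\,[\Psi(\theta)/\phi(\theta)-1]&&\text{if $\phi(\theta)>0$.}\label{eq:top}
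\end{align}
For \eqref{eq:strict}, $W(\theta)>0$ gives $\hat x(\theta)>x^m_{\beta_j}(\theta)$. Equality would therefore make $x_j$ constant near $\theta$, and so below $x^m_{\beta_j}$ just to the right.

For \eqref{eq:top}, by continuity it suffices to take $\theta$ interior. Let $m=c'(x_j(\theta))$, and let $t$ be the lowest type with $x_j(t)=x_j(\theta)$. If $t=\theta$, then $x_j(\theta)=\hat x(\theta)$ and $D_j(\theta,m)=0$. If $t<\theta$, cap $x_j$ at $x_j(\theta)-\varepsilon$ on $[\tl,\theta]$ and let $\varepsilon\downarrow0$. Optimality gives $\int_t^\theta D_j(\theta',m)\,d\theta'\ge0$. Since $a_j$ has slope at most $-1$,
\[
 D_j(\theta',m)/f(\theta')\le\psi(\theta')-\phi(\theta)-m\,a_j(\sigma_j(\theta))\qquad(\theta'\le\theta).
\]
In both cases $m\,a_j(\sigma_j(\theta))\le\Psi(\theta)-\phi(\theta)$. Now use $m\ge\phi(\theta)/\bu$.

\paragraph{Adjacent constraints bind.}
By \eqref{eq:flow}, each type $j<n$ has a binding constraint toward some $k>j$. Lemma~\ref{lem}(i) then gives
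\begin{equation}\label{eq:adjacent}
 \Pi_j=T(u_{j+1},\beta_j).
\end{equation}
Replacing $u_j$ by $u_{j+1}\vee\beta_j$ thus leaves type $j$'s profit unchanged. It also respects the constraints of lower types, because $(u_{j+1}\vee\beta_j)\vee s=u_{j+1}\vee s$ for $s\le\beta_j$. By optimality,
\begin{equation}\label{eq:C}
 C(u_j)-C(u_{j+1})\ge\int W\,(x^m_{\beta_j}-x_{j+1})_+\,d\theta\ge0 .
\end{equation}
By \eqref{eq:R}, \eqref{eq:adjacent}, and $\Pi_n=0$, profit is Lipschitz in cost across all types, including those that shut down. The constant depends only on $v$, $F$, and $\bl$.

\paragraph{A lower bound on the multipliers.}
Suppose (T) holds and the types are equally spaced, with step $h$. Let
\[
 B_j=a_j(\beta_j-h)-h=h\Big(\mu_j-1+\sum_{i<j}\gamma_{ij}\Big)\ge0,\qquad
 \rho_j=\min\{1,g_{j-1}/g_j\}.
\]
For each $j\ge2$, one of two cases applies.
\begin{enumerate}[(a)]
\item If $\gamma_{j-1,k}=0$ for all $k>j$, then \eqref{eq:flow} gives $B_j\ge h\gamma_{j-1,j}\ge\rho_j(B_{j-1}+\alpha h)$.
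\item If $\gamma_{j-1,k}>0$ for some $k>j$, then Lemma~\ref{lem}(ii) gives
\[
 a_j(\beta_{j-1})>a_k(\beta_{j-1})\ge a_k(\beta_{k-1})+(k-j)h,
\]
so $B_j>B_k+(k-j)h$.
\end{enumerate}
Define $b_1=0$ and $b_j=\rho_j(b_{j-1}+\alpha h)$. I claim that $B_j\ge b_j$ for all $j$. Otherwise, let $j\ge2$ be the first index at which $B_j-b_j$ attains its negative minimum $M$. In case (a), $M\ge\rho_j(B_{j-1}-b_{j-1})>\rho_jM\ge M$. In case (b), $b_k\le b_j+(k-j)h$ gives $M>B_k-b_k$. Both are impossible. Unwinding the recursion yields, for $i<j$,
\begin{equation}\label{eq:barrier}
 a_j(\beta_j-h)\ge\alpha(\beta_j-\beta_i)\exp\Big(-\sum_{l=i+1}^j|\log g_l-\log g_{l-1}|\Big).
\end{equation}

\paragraph{Passing to the limit.}
Return to general $G$ and $W$. Let $V$ be the value of \eqref{eq:P}. It is finite, since each type contributes between zero and $\int\max_{z\ge0}[\psi z-\bl c(z)]\,dF$. For each $N\ge2$, take a feasible assignment with payoff at least $V-1/N$, and let $w_N(\beta)$ be the contribution of type $\beta$. There are finitely supported measures $G_N$ on the types, converging weakly to $G$, with $\int w_N\,dG_N\ge\int w_N\,dG$:
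\begin{itemize}
\item In general, split $[\bl,\bu]$ into cells of length $h=(\bu-\bl)/N$. Move the mass of each cell to a type in it at which $w_N$ is at least its conditional mean.
\item Under (D), instead put mass $hg(\beta)$ on each point $\beta=\bl+\tau+jh$, $0\le j<N$. The average of $\int w_N\,dG_N$ over $\tau\in(0,h)$ is $\int w_N\,dG$, so some $\tau$ works. Convergence holds because $g$ is Riemann integrable.
\end{itemize}
Solve the finite problem for $G_N$ with weights $(1-1/N)\omega+1/N$. These weights are positive and satisfy (M). They inherit (T), and the inequality $\psi\le\theta$, if $\omega$ has these properties. The restriction of the chosen assignment is feasible, so the finite value is at least $(1-1/N)(V-1/N)$.

Let $K$ consist of the pairs $(\beta,u)$ with $\beta\in[\bl,\bu]$, $u$ regular at $\beta$, and $\pi(u,\beta)\ge0$, together with a separate copy of $[\bl,\bu]$ representing shutdown. For a regular menu and $\theta<\theta'$,
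\[
 0\le\beta[m(\theta')-m(\theta)]\le\phi(\theta')-\phi(\theta)+|1/f(\theta')-1/f(\theta)| .
\]
Also, $m$ and $u(\tl)$ are bounded on $K$. By the Arzel\`a--Ascoli theorem, $K$ is compact under uniform convergence of $(\beta,u,u')$. Along a subsequence, the graphs of the finite solutions converge in the Hausdorff metric to a compact set $\Gamma\subset K$. Along a further subsequence, the measures that $G_N$ induces on these graphs converge weakly to a measure on $\Gamma$ with first marginal $G$.

Every cost type appears in $\Gamma$. For each type, select an element of $\Gamma$ with the largest contribution to the objective. The selection can be taken measurable because $\Gamma$ is compact and contributions are continuous. The perturbed contributions converge uniformly on $K$, so the selected assignment has payoff at least $V$.

The constraints of \eqref{eq:P}, the Lipschitz bound on profit, the monotonicity of $C$, and the quality bounds all pass to $\Gamma$. The selected assignment $(u_\beta)$ therefore solves \eqref{eq:P}, has regular menus and continuous $\Pi$, and satisfies parts 1 and 2.

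\paragraph{Contract choice and shutdown.}
For each operating $\beta$, take any $\hat\theta\in[\theta^*(\beta),\tu]$ such that
\begin{equation}\label{eq:slack}
 C(u_\beta)-C(u_s)\ge\int_{\hat\theta}^{\tu}W\,(x^m_\beta-x^m_s)\,d\theta
 \quad\text{for all operating }s>\beta .
\end{equation}
The choice $\hat\theta=\tu$ always works. Let contract $\beta$ require the options that consumers $\theta\le\hat\theta$ buy from $u_\beta$. Type $\beta$ can then offer $u_\beta$. It remains to show that $\pi(\tilde u,s)\le\Pi(s)$ for every type $s$ and every menu $\tilde u\ge u_\beta$ on $[\tl,\hat\theta]$.

For $s\le\beta$, this follows from \eqref{eq:best} and the constraints of \eqref{eq:P}. Suppose it fails for some higher type. Then, for small $\delta>0$, the set of types
\[
 E=\{s:T(\tilde u,s)-\delta>\Pi(s)\}
\]
is nonempty and relatively open, so $G(E)>0$. It lies above $\beta$, by the case just treated applied to $\tilde u\vee s$.

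Reassign each $s\in E$ the menu $(\tilde u+\delta)\vee s$. Profit becomes $\max\{\Pi,T(\tilde u,\cdot)-\delta\}$. A type $r\le s$ that tops up the new menu earns $T(\tilde u,r)-\delta$, so the new assignment is feasible in \eqref{eq:P}. Now $\tilde u\vee s\ge u_\beta$ up to $\hat\theta$. Beyond $\hat\theta$ its slope is at least $x^m_s$, while that of $u_\beta$ is $x^m_\beta$. Since $C(u)=\int\omega u\,dF$,
\[
 C(\tilde u\vee s)\ge C(u_\beta)-\int_{\hat\theta}^{\tu}W\,(x^m_\beta-x^m_s)\,d\theta .
\]
By \eqref{eq:slack}, consumer surplus rises by at least $\delta$ for each $s\in E$ that was operating. The same is clear for those that were shut down. Profit also rises, contradicting optimality in \eqref{eq:P}. The assignment is therefore an equilibrium outcome.

\paragraph{The premium range.}
Assume (T) and (D), and fix $\beta\in(\bl,\beta^*)$. I show that $\hat\theta$ can be taken below $\tu$. Choose $\delta>0$ with $[\beta-3\delta,\beta+3\delta]\subset(\bl,\beta^*)$. For large $N$, all grid types in this interval operate, and $\log g$ has finite variation on it. By \eqref{eq:barrier}, there is $\eta>0$, independent of $N$, such that $a_j(\beta_j-h)\ge2\eta$ whenever $|\beta_j-\beta|\le\delta$. Since $a_j$ is affine on $[\beta_j-h,\beta_j]$, we get $a_j(\beta_j-h/2)\ge\eta$.

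Under the perturbed weights, the counterpart of $\Psi$ is at most $\max\{\Psi,\theta\}$. By (T), there is $t_1<\tu$ with $\phi(t_1)>0$ such that the right side of \eqref{eq:top} is below $\eta$ on $[t_1,\tu]$ for every $N$. Hence $\sigma_j>\beta_j-h/2$ there, which means
\begin{equation}\label{eq:premium}
 x^m_{\beta_j}\le x_j\le x^m_{\beta_j-h/2}\quad\text{on }[t_1,\tu].
\end{equation}
In the limit, $\theta^*(\beta)\le t_1$. If $W$ vanishes on an interval ending at $\tu$, any $\hat\theta\in[t_1,\tu)$ in that interval satisfies \eqref{eq:slack}.

Otherwise $W>0$ on $[\tl,\tu)$. For $t\in(t_1,\tu]$ and $s<s'$, a change of variables gives
\[
 \int_{t_1}^t(x^m_s-x^m_{s'})\frac{\phi'}{\phi}\,d\theta=\int_s^{s'}[x^m_r(t)-x^m_r(t_1)]\frac{dr}r .
\]
So, for fixed $t$, the integral $\int_{t_1}^t(x^m_s-x^m_{s'})\,d\theta$ lies between two positive multiples of $s'-s$, uniformly over $s,s'\in[\bl,\bu]$.

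Apply the lower bound with some $t<\tu$. By \eqref{eq:C} and \eqref{eq:premium}, $C(u_j)-C(u_{j+1})\ge k_1h$ for grid types within $\delta$ of $\beta$, with $k_1>0$ independent of $N$. Summing and passing to the limit, the left side of \eqref{eq:slack} is at least $k_1\min\{s-\beta,\delta\}$. By the upper bound, for $\hat\theta\ge t_1$ the right side is at most $k_2W(\hat\theta)(s-\beta)$ for a constant $k_2$. Since $W(\tu)=0$, condition \eqref{eq:slack} holds for $\hat\theta$ close enough to $\tu$. This proves part 3.
\end{proof}

It remains to compare two contracts in the finite problem. The argument uses only the steps up to \eqref{eq:top}.

\begin{lemma}\label{lem}
In the finite problem, let $2\le j<k\le n$.
\begin{enumerate}[(i)]
\item $T(u_j,\beta_{j-1})\ge T(u_k,\beta_{j-1})$.
\item If (T) holds and $\gamma_{j-1,k}>0$, then $a_j(\beta_{j-1})>a_k(\beta_{j-1})$.
\end{enumerate}
\end{lemma}

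\begin{proof}
Let $e=a_j-a_k$, and for real $s$ let
\[
 d(s)=u_j(\tl)-u_k(\tl)+\int_\Theta\int_{x_k(\theta)}^{x_j(\theta)}(sc'(z)-\phi(\theta))_+\,dz\,dF(\theta).
\]
For $s>0$, $d(s)=T(u_k,s)-T(u_j,s)$. Thus $d(\beta_j)\le0$. Also $e(\beta_j)<0$. The function $d$ is continuously differentiable, with $d(-\infty)=u_j(\tl)-u_k(\tl)$ and $d'(-\infty)=0$. Its derivative is the distribution function of $\phi(\theta)/c'(z)$ under the signed measure $c'(z)\,dz\,dF$ on the region between $x_k$ and $x_j$.

\paragraph{Kinks of $e$ have the sign of $d$.}
Set $\beta_0=-\infty$, $\kappa_0=\mu_k-\mu_j$, and $\kappa_i=\gamma_{ik}-\gamma_{ij}$ for $1\le i<j$. Away from kinks, $e'(s)=\sum_{i:\beta_i<s}\kappa_i$ for $s<\beta_j$. If $\kappa_i>0$, the corresponding constraint binds for $u_k$ and holds for $u_j$, so $d(\beta_i)\ge0$. For $i=0$ this constraint is consumer participation. The case $\kappa_i<0$ is symmetric. Hence
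\begin{equation}\label{eq:kink}
 \kappa_i\,d(\beta_i)\ge0\qquad(0\le i<j).
\end{equation}

\paragraph{Curvature of $d$ opposes the sign of $e$.}
Call each component of $\{x_j\ne x_k\}$ a \emph{piece}, and give it the sign $\epsilon$ of $x_j-x_k$. Its \emph{image} is the open interval of values $\phi(\theta)/c'(z)$, with $\theta$ interior to the piece and $z$ strictly between $x_j(\theta)$ and $x_k(\theta)$.

Between two pieces lies a point $\theta_0$ with $x_j(\theta_0)=x_k(\theta_0)>0$. Since $\sigma_j$ and $\sigma_k$ are nondecreasing, the earlier image lies below $\sigma_j(\theta_0)$ and the later image lies above it. So the images are disjoint and ordered like the pieces. All the variation of $d'$ occurs on the images, and $\epsilon d'$ is strictly increasing on each.

Exchanging $x_j$ and $x_k$ on one piece $I$ keeps both nondecreasing, and so strictly lowers both $L_j$ and $L_k$. Adding the two inequalities gives
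\[
 \int_I\int_{x_k}^{x_j}c'(z)\,e(\phi/c'(z))\,dz\,dF<0 .
\]
Each image therefore contains a point where $\epsilon e<0$. Since $e$ has finitely many affine parts, the pieces form finitely many maximal runs of equal sign.

\paragraph{Counting sign changes.}
Suppose that
\[
 \text{(A)}\ \ d(\beta_{j-1})>0,\qquad\text{or}\qquad
 \text{(B)}\ \ d(\beta_{j-1})=0\text{ and }e(\beta_{j-1})\le0 .
\]
I show that $d'\ge0$ on $[\beta_{j-1},\beta_j]$. This is clear if no piece is negative.

Otherwise, number the runs $1,\dots,\ell$ up to the last negative one. Their signs $\epsilon_t$ alternate, and $\epsilon_\ell=-1$. Let $z_0=-\infty$, and let $z_t$ be the supremum of the images in run $t$. Then $\epsilon_td'$ is nondecreasing between $z_{t-1}$ and $z_t$, and $d'$ is nondecreasing beyond $z_\ell$. In an image of run $t$, pick $s_t$ with $\epsilon_te(s_t)<0$. Negative pieces lie above $x_j\ge x^m_{\beta_j}$, so $s_\ell<\beta_j$.

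In case (A), put $s_{\ell+1}=\beta_j$. In case (B), put $s_{\ell+1}=\beta_{j-1}$, which exceeds $s_\ell$ because $e\le0$ on $[\beta_{j-1},\beta_j]$. In both cases $e(s_{\ell+1})\le0$. So for each $t\le\ell$ there is a point $\tau_t\in(s_t,s_{t+1})$, not a cost type, with $\epsilon_te'(\tau_t)>0$.

As these slopes alternate, there are points $r_t\in\{\beta_0,\dots,\beta_{j-1}\}$ with
\[
 r_1<\tau_1<r_2<\dots<r_\ell<\tau_\ell
\]
at which $\kappa$ has strict sign $\epsilon_t$. By \eqref{eq:kink}, $\epsilon_td(r_t)\ge0$. Put $r_{\ell+1}=\beta_{j-1}$. It exceeds $r_\ell$: in case (A) because $d(r_\ell)\le0$, and in case (B) because $\tau_\ell<\beta_{j-1}$. Then
\[
 \int_{r_t}^{r_{t+1}}\epsilon_td'(s)\,ds\le0\qquad(t=1,\dots,\ell),
\]
and the inequality is strict for $t=\ell$ in case (A).

Choose $p_t\in(r_t,r_{t+1})$ with $\epsilon_td'(p_t)<0$ if possible. If not, $d'$ vanishes on this interval, which contains $\tau_t$, and I take $p_t=\tau_t$. Thus $\epsilon_td'(p_t)\le0$, with equality only if $s_t<p_t<s_{t+1}$. Put $p_0=-\infty$.

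I claim that $p_t>z_t$ for $t=1,\dots,\ell$. Let $t$ be the first index at which this fails. Then $\epsilon_td'$ is nondecreasing between $p_{t-1}$ and $p_t$, nonnegative at the first point, and nonpositive at the second. So $d'$ vanishes throughout, which forces $p_{t-1}<s_t<p_t$. But $d'$ is strictly monotone near $s_t$, a contradiction.

Hence $z_\ell<p_\ell<\beta_{j-1}$ and $d'(p_\ell)\ge0$. It follows that $d'\ge0$ on $[\beta_{j-1},\beta_j]$.

\paragraph{Conclusion.}
In either case $d(\beta_{j-1})\ge0\ge d(\beta_j)$, so $d$ vanishes on $[\beta_{j-1},\beta_j]$. Case (A) is therefore impossible, which proves (i).

Under (T), \eqref{eq:top} gives $x_j(\tu)=x^m_{\beta_j}(\tu)>x^m_{\beta_k}(\tu)=x_k(\tu)$. With \eqref{eq:strict}, we get $x_k<x^m_{\beta_j}<x_j$ just below $\tu$. So $\beta_j$ lies in the image of a positive piece, and $d'$ is strictly increasing near $\beta_j$. This excludes case (B). If $\gamma_{j-1,k}>0$, complementary slackness gives $d(\beta_{j-1})\ge0$. Since neither (A) nor (B) holds, $e(\beta_{j-1})>0$, which proves (ii).
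\end{proof}

\subsection{Proof of Proposition~\ref{prop:binding}}

\begin{proof}
Write $t=\theta-1$, so that $\phi=2t$, $W=(1-2t)_+$, and $c(x)=x^2/2$. Let $\beta_c=2\sqrt6$ and $\rho=\sqrt{\beta^2-8}$. Then $\rho$ runs from $1$ to $4$ on $[3,\beta_c]$. Give each type the menu with slope $x_\beta=\max\{A+Bt,\,2t/\beta\}$, where
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccccc}
 &A&B&u_\beta(1)&\mu&\eta\\\hline
 \beta\le\beta_c&\dfrac{\rho}{8\beta}&\dfrac{64-\rho^3}{4\beta^3}&0&\dfrac{8(\rho+8)}{\rho\beta^2}&\dfrac{8(\rho-1)}{\beta}\\
 \beta\ge\beta_c&\dfrac1{2\beta}&0&\dfrac1{32\beta_c}-\dfrac1{32\beta}&1&\beta
\end{array}
\]
The last two columns will serve as multipliers. All entries are continuous at $\beta_c$, and direct calculation gives
\[
 \eta(\beta)=\int_3^\beta\mu,\qquad \mu\beta+\eta=1/A,\qquad B=2(\mu-1)A,\qquad \mu\ge1\ge\eta/\beta .
\]

\paragraph{Feasibility.}
For $s\le\beta$,
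\[
 T(u_\beta,s)=\frac2{3s}-u_\beta(1)-\frac{s^2A^3}{6(2-sB)} .
\]
For $\beta>\beta_c$, the derivative in $\beta$ is $(s^2-\beta^2)/(32\beta^4)$. For $\beta<\beta_c$, it is a negative multiple of
\[
 \frac{3A'}A+\frac{sB'}{2-sB}=\frac{24}{\beta\rho^2}-\frac{6(\rho+8)}{\beta^4}\,\frac s{2-sB}.
\]
This expression decreases in $s$. It vanishes at $s=\beta$, because $2-\beta B=\rho^2(\rho+8)/(4\beta^2)$.

In both ranges, then, the derivative is nonpositive for $s\le\beta$ and zero at $s=\beta$. It follows that $T(u_\beta,s)\le T(u_s,s)=\Pi(s)$ and $\Pi'(\beta)=-Q(u_\beta)$. Above $\beta_c$, profit is $11/(16\beta)-1/(32\beta_c)$, which vanishes at $\bu=22\beta_c$. So the assignment is feasible in \eqref{eq:P}, with equality in \eqref{eq:env}.

\paragraph{Optimality.}
Take any feasible assignment, with cutoff $b$ and slopes $\tilde x_\beta$. Multiply its bottom utilities by $\mu\ge1$ in the objective and apply \eqref{eq:env}. This bounds its payoff by
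\[
 \frac1{\bu-3}\int_3^b\!\int_0^1\big[(W+\mu\phi)\tilde x_\beta-(\mu\beta+\eta)\tilde x_\beta^2/2\big]\,dt\,d\beta,
\]
and the bound is exact for the proposed assignment. Subject to $\tilde x_\beta\ge2t/\beta$, the integrand is uniquely maximized by $\max\{A(W+2\mu t),2t/\beta\}$. This equals $x_\beta$, since $\mu A\le1/\beta$. The maximized inner integral is positive, because the choice $2t/\beta$ already yields $[1+8(\mu-\eta/\beta)]/(12\beta)$. So $b=\bu$ is uniquely best.

The proposed assignment is therefore the only solution of \eqref{eq:P}, up to null sets. By Theorem~\ref{thm}, every optimal regulation induces it. The lowest quality is $A^2/2$, which gives (i).

For (ii), let $\beta<\beta_c$. Near $t=0$ we have $u_\beta''=B>0$ and $y'=-(2-\beta B)<0$. Finitely many required options would guarantee a piecewise affine utility, which must lie strictly below $u_\beta$ on some closed subinterval of this range. Let $w\ge0$ be a smooth bump supported there. For small $\varepsilon>0$, the firm could offer $u_\beta-\varepsilon w$ and gain $\varepsilon(2-\beta B)\int w+O(\varepsilon^2)>0$, a contradiction.
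\end{proof}

\subsection{Proof of Proposition~\ref{prop:premium}}

\begin{proof}
(i) I use the level-by-level solution of \eqref{eq:relaxed} from \citet[Appendix A.1]{mak}, which does not need monotone weights. For $z>0$ and $m=c'(z)$, let $t(m,\beta)$ be the largest maximizer of
\[
 \int_t^{\tu}(\psi-\widetilde\beta m)\,dF\quad\text{over }\tl\le t\le\phi^{-1}(\beta m),
\]
with $\phi^{-1}$ truncated to $\Theta$. Log-concavity makes $\widetilde\beta$ increasing. Raising $m$ or $\beta$ therefore favors higher $t$ and relaxes the upper bound, so $t(m,\beta)$ is nondecreasing in both. The inner objective in \eqref{eq:relaxed} is the integral of these expressions over $z$. Hence $x^*_\beta$ exceeds $z$ just for the consumers above $t(m,\beta)$, up to null sets, and $x^*_\beta$ is nonincreasing in $\beta$.

Thus $x^*_r\ge\max\{x^*_\beta,x^m_r\}$ for $r\le\beta$. With equality in \eqref{eq:env}, this gives $\Pi(s)-\Pi(\beta)\ge R(x^*_\beta;s,\beta)$. As participation is slack, the solution of \eqref{eq:relaxed} is feasible in \eqref{eq:P}. Conversely, by \eqref{eq:env}, expression \eqref{eq:relaxed} bounds the payoff of each feasible assignment. Every solution of \eqref{eq:P} therefore has slope $x^*_\beta$ for almost every operating type. By Theorem~\ref{thm}, so does every optimal regulation.

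Suppose $\widetilde\beta/\beta>\Psi(\tu)/\tu$. Then $\Psi(\theta)<\widetilde\beta\phi(\theta)/\beta$ near $\tu$. For such $\theta$ we get $t(\phi(\theta)/\beta,\beta)=\theta$, so qualities are at the monopoly level.

Suppose instead $\widetilde\beta/\beta<\Psi(\tu)/\tu$. The average $\Psi(\tu)>\tu$ is then attained on an interval $[t_P,\tu]$ with $t_P<\tu$. For $\tu/\beta<m<\Psi(\tu)/\widetilde\beta$, the choice $t_P$ is feasible and strictly better than any higher one. For $m>\Psi(\tu)/\widetilde\beta$, the maximizer is $\tu$. So $x^*_\beta=X(\Psi(\tu)/\widetilde\beta)$ on $(t_P,\tu]$.

(ii) Let $\psi^I$ be $\psi$ ironed with respect to $F$, so that $\psi^I(\tu)=\Psi(\tu)>\tu$. The slope $x^0=X(\psi^I)$ uniquely maximizes $\int[\psi x-c(x)]\,dF$ over nondecreasing $x\ge0$ \citep{toikka}. Call the maximum $V_0$. With the added constraint $x\le X(\tu)$, the maximum is attained and equals some $V_1<V_0$. If all costs are at least one, no baseline regulation yields more than $V_1$.

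Take $v(q)=q^\zeta$, so that $X(m)=(\zeta m_+)^{\zeta/(1-\zeta)}$. As $\zeta\downarrow0$, we have $x^0\to\mathbf 1\{\psi^I>0\}$ and $c(x^0)\to0$ boundedly. With $t_0=\inf\{\theta:\psi^I(\theta)>0\}<\tu$,
\[
 \int[\phi x^0-c(x^0)]\,dF\to t_0[1-F(t_0)]>0 .
\]
Fix $\zeta$ for which the left side is positive, and let $G$ be uniform on $[1,1+\delta]$. For small $\delta$, there is a menu $u$ with slope $x^0$ and $\pi(u,1+\delta)=0$. Assigning $u\vee\beta$ to each type is feasible in \eqref{eq:P} and yields at least $C(u)=V_0-\delta Q(u)$. This exceeds $V_1$ for small $\delta$. By Theorem~\ref{thm}, optimal regulation does at least as well.
\end{proof}

\subsection{Proof of Remark~\ref{rem}}

\begin{proof}
Let $f$ be proportional to $e^{-3\theta}$ on $[1,2]$, with $v(q)=\sqrt{2q}$ and $\omega_F=0$. Let $\omega$ vanish on $[1,1+\varepsilon]$ and be constant above, and let $G$ be uniform on $[1,1+\delta]$. For small $\varepsilon$, $\psi$ is increasing, so $x^*_\beta=\max\{\psi/\widetilde\beta,\phi/\beta\}$. As $\varepsilon,\delta\to0$, this slope tends to $\theta$, profits tend to zero, and bottom utility tends to $1/2$, all uniformly.

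For small $\varepsilon$ and $\delta$, participation is therefore slack and almost all types operate. The proof of Proposition~\ref{prop:premium}(i) shows, without using (M), that every solution of \eqref{eq:P} has slopes $x^*_\beta$.

Near $\theta=1$, the slope $x^*_\beta=\psi/\widetilde\beta$ has a positive derivative, and
\[
 y=\beta/\widetilde\beta-(1-\beta/\widetilde\beta)f\phi .
\]
Since $(f\phi)'=(2-3\theta)f<0$, we have $y'>0$ there for every $\beta>1$. Add a small multiple of a smooth bump $w\ge0$, supported in the interior of this range, to the menu. This preserves convexity and every utility guarantee. It raises profit at the rate $\int y'w\,d\theta>0$, so the assigned menu is not a best response.
\end{proof}

\end{document}
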